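\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\Teich}{\operatorname{Teich}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\gv}{\nabla^{\mathsf v}}
\newcommand{\gh}{\nabla^{\mathsf h}}
\newcommand{\divv}{\operatorname{div}^{\mathsf v}}
\newcommand{\divh}{\operatorname{div}^{\mathsf h}}

\begin{document}
\title{\bf Closed Weil-Petersson geodesics:\\ vanishing periods and length rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a compactly supported deformation of the Weil-Petersson
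metric on a moduli space of complex dimension at least two is trivial
if it preserves the length spectrum. More generally, a compactly
supported symmetric tensor of any order that integrates to zero over
all closed geodesics is a symmetrized covariant derivative. The proof
uses a Liv\v sic theorem and an energy inequality that need neither
completeness nor uniform curvature bounds. We also show that the
marked length spectrum singles out the Weil-Petersson metric among the
K\"ahler metrics boundedly cohomologous to it.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A closed manifold of negative curvature cannot be deformed
nontrivially without changing the length of some closed geodesic.
This was proved by Guillemin and Kazhdan for surfaces \cite{GK}, and by
Croke and Sharafutdinov in all dimensions \cite{CS}. It is the
deformation form of the conjecture of Burns and Katok \cite{BK} that
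the marked length spectrum determines the metric. The purpose of this
paper is to solve the corresponding problem for compactly supported
deformations of the Weil-Petersson metric on moduli space.

This metric is negatively curved, but it lacks the other features on
which the known proofs depend. It is incomplete, its curvature is
unbounded below and not bounded away from zero, and its completion may
contain flats. In particular its geodesic flow is not Anosov, and is
not defined for all time.

Let $S$ be an oriented surface of finite type whose Teichm\"uller space
$\Teich(S)$ has complex dimension $\xi\ge2$. Objects on $\Teich(S)$ are
called {\em invariant} if the mapping class group $\Mod(S)$ preserves
them. Write $\sys$ for the systole function and
$E_\delta=\{\sys<\delta\}$ for the thin part. A smooth invariant
Riemannian metric is a {\em compact perturbation} if it agrees with the
Weil-Petersson metric $g_\WP$ on some $E_\delta$. The {\em length
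spectrum} of an invariant metric $g$ is the set of numbers
$$\ell_g(\gamma)=\inf_x d_g(x,\gamma x),$$
where $\gamma$ runs over the pseudo-Anosov mapping classes.

\begin{theorem}\label{deform}{\sc (Isospectral Deformations Trivial)}
Let $I$ be an open interval containing $0$, and let $g_t$, $t\in I$, be
a smooth family of invariant metrics that agree with $g_0=g_\WP$ on
$E_\delta$. If the length spectrum of $g_t$ is independent of $t$, then
there is a smooth family of $\Mod(S)$-equivariant diffeomorphisms
$\Phi_t$ of $\Teich(S)$, equal to the identity on $E_\delta$ and for
$t=0$, with $\Phi_t^*g_t=g_\WP$.
\end{theorem}

No assumption is made on the curvature of $g_t$ or on the size of
$\delta$.

The theorem rests on a linear statement. The {\em period} of a
symmetric $m$-tensor $f$ on a closed unit speed geodesic $c$ is
$\int f(\dot c,\ldots,\dot c)\,dt$. If $D$ denotes the symmetrized
covariant derivative, all periods of a tensor $Dp$ vanish. We prove
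the converse.

\begin{theorem}\label{xray}{\sc (Vanishing Periods)}
Let $g$ be $g_\WP$, or any negatively curved compact perturbation. Let
$f$ be a smooth invariant symmetric $m$-tensor, and suppose $f$ and
$g-g_\WP$ vanish on $E_\delta$. If $f$ has period zero on every closed
$g$-geodesic in moduli space, then $f=0$ when $m=0$. When $m\ge1$ we
have $f=Dp$ for a smooth invariant symmetric $(m-1)$-tensor $p$ that
vanishes on $E_\delta$.
\end{theorem}

Most of the argument takes place on an {\em admissible} manifold $M$, as
defined in Section~\ref{prelim}. This class contains the finite
manifold covers of moduli space, with any of the metrics of
Theorem~\ref{xray}. It also contains every complete negatively curved
manifold of finite volume. Let $X$ denote the generator of the geodesic
flow on the unit tangent bundle $SM$.

\begin{theorem}\label{livsic}{\sc (Lipschitz Potentials)}
Let $M$ be admissible, and suppose $f\in C_c^\infty(SM)$ integrates to
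zero over every closed orbit. Then $f=Xu$ for a bounded, locally
Lipschitz function $u$ on $SM$.
\end{theorem}

\head{K\"ahler and conformal metrics.}
In two classes of metrics there is no need to join the given metric to
$g_\WP$ by a path.

\begin{theorem}\label{global}{\sc (Global Rigidity)}
Let $g$ be a smooth invariant metric on $\Teich(S)$. Then $g=g_\WP$ in
each of the following cases.
\begin{enumerate}
\item The metric $g$ is K\"ahler, with K\"ahler form $\omega_\WP+d\eta$
for an invariant $1$-form $\eta$ such that $\eta$ and $d\eta$ have
bounded Weil-Petersson norm, and $\ell_g(\gamma)\ge\ell_\WP(\gamma)$ for
all pseudo-Anosov $\gamma$.
\item The metric $g$ is a negatively curved compact perturbation
conformal to $g_\WP$, and $\ell_g(\gamma)=\ell_\WP(\gamma)$ for all
pseudo-Anosov $\gamma$.
\end{enumerate}
When $S$ is closed, every K\"ahler compact perturbation has a K\"ahler
form as in (1).
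\end{theorem}

\head{Earlier work.}
For closed negatively curved manifolds, Guillarmou and Lefeuvre proved
that the marked length spectrum determines the metric locally
\cite{GL}. Guedes Bonthonneau and Lefeuvre treated complete manifolds
whose ends are hyperbolic cusps \cite{GBL}. In these settings the flow
is uniformly hyperbolic. For the Weil-Petersson flow, Brock, Masur and
Minsky proved transitivity and the density of closed orbits \cite{BMM},
and Burns, Masur and Wilkinson proved ergodicity \cite{BMW}. We know of
no earlier Liv\v sic theorem or injectivity theorem for this flow.

Our outline is the classical one: solve $Xu=f$ by Liv\v sic's method
\cite{Liv}, then apply the Pestov identity. From \cite{BMM} we take the
idea that convexity, together with definite negative curvature at each
visit to a compact set, can stand in for uniform hyperbolicity. The use
of spherical harmonics follows \cite{GK} and \cite{PSU}, and
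Theorem~\ref{global} uses the averaging argument of Katok \cite{Kat}.

The main difficulty is that the derivatives of $u$ are not controlled
near the ends of $M$, so the Pestov identity cannot be integrated
directly. We never estimate them there. Off the support of $f$, the one
boundary term is monotone along orbits, and Poincar\'e recurrence then
disposes of it.

\head{Remark.}
We do not prove that two arbitrary negatively curved invariant metrics
with the same marked length spectrum are isometric. We also do not
treat tensors whose support in moduli space is noncompact.

\head{Plan of the paper.}
Section~\ref{prelim} collects background and verifies admissibility.
Section~\ref{potential} proves a closing lemma whose constants do not
depend on the excursions of the orbit, and deduces
Theorem~\ref{livsic}. Section~\ref{tensor} proves the energy inequality
and Theorem~\ref{xray}. Section~\ref{rigid} contains the proofs of
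Theorems~\ref{deform} and~\ref{global}.

\section{Preliminaries}\label{prelim}

We fix notation here and state the known results that we use.

\head{The Weil-Petersson metric.}
The metric $g_\WP$ is invariant, real-analytic and K\"ahler, and has
negative sectional curvature. The sets $\{\sys\ge\delta\}$ are compact
modulo $\Mod(S)$. We need three further facts; see \cite{Wol3} for an
exposition.

\begin{itemize}
\item[(W1)] The completion $\overline{\Teich}(S)$ is CAT(0). It is the
union of $\Teich(S)$ and strata of noded surfaces, and $\sys$ tends to
zero at the latter. The interior of any geodesic segment lies in a
single stratum, where $\Teich(S)$ counts as a stratum. Each Dehn twist
fixes a point of the completion \cite{DW,Wol1}.
\item[(W2)] If $l_\alpha$ is the length function of a simple closed
curve, the gradient of $l_\alpha^{1/2}$ is uniformly bounded where
$l_\alpha\le1$ \cite{Wol2}.
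\item[(W3)] Moduli space has finite volume, and the image of $E_\delta$
has volume $O(\delta^2)$. This follows from Wolpert's formula for
$\omega_\WP$ in Fenchel-Nielsen coordinates and Bers' bound on pants
decompositions.
\end{itemize}

The set $E_\delta$ is connected. Indeed, each $\{l_\alpha<\delta\}$ is
connected, two such sets meet when the curves are disjoint, and the
curve complex is connected for $\xi\ge2$.

Fix a torsion-free normal subgroup $\Gamma$ of finite index in
$\Mod(S)$. It acts freely on $\Teich(S)$.

\head{Admissible manifolds.}
A connected Riemannian manifold $M$ of dimension $n\ge2$ is {\em
admissible} if it has finite volume and negative sectional curvature,
and
\begin{itemize}
\item[(A1)] its universal cover $\widetilde M$ is a geodesic CAT(0)
space, not necessarily complete;
\item[(A2)] there are compactly supported Lipschitz functions
$\chi_j\colon M\to[0,1]$, eventually equal to $1$ on each compact set,
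with $\|d\chi_j\|_{L^2}\to0$.
\end{itemize}
By (A1), distinct points $x,y\in\widetilde M$ are joined by a unique
geodesic $[x,y]$. It depends smoothly on $x$ and $y$, as there are no
conjugate points. If $M$ is complete, (A1) is the Cartan-Hadamard
theorem and (A2) follows by cutting off the distance to a point.

\begin{proposition}\label{adm}
If $g$ is a negatively curved compact perturbation, then
$M=(\Teich(S),g)/\Gamma$ is admissible. If $\gamma\in\Mod(S)$ translates
a $g$-geodesic line in $\Teich(S)$ by $T>0$, then $\gamma$ is
pseudo-Anosov and $\ell_g(\gamma)=T$.
\end{proposition}

\begin{proof}
The metrics $g$ and $g_\WP$ are bi-Lipschitz, so they have the same
completion, which is simply connected. They agree near each noded
surface. Hence the $g$-completion is locally CAT(0), and it is CAT(0)
by the Cartan-Hadamard theorem \cite[II.4.1]{BH}.

Consider a $g$-geodesic segment with endpoints in $\Teich(S)$. The set
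of times at which it is noded is closed. Near such a time the segment
is a Weil-Petersson geodesic, so this set is also open by (W1). It is
therefore empty, which proves (A1).

For (A2), let $\chi$ be $0$ where $\sys^{1/2}\le r$, be $1$ where
$\sys^{1/2}\ge2r$, and be linear in $\sys^{1/2}$ between. By (W2) and
(W3), $\|d\chi\|^2_{L^2}=O(r^{-2}\cdot r^4)$, which tends to zero with
$r$.

An axis in a CAT(0) space realizes the minimal displacement, so
$\ell_g(\gamma)=T$. The element $\gamma$ has infinite order. If it is
not pseudo-Anosov, some power of it commutes with a Dehn twist $\tau$.
Its axis $c$ is then parallel to $\tau c$. A flat strip between them
would lie in $\Teich(S)$, where the curvature is negative, so
$\tau c=c$. Since $\tau$ fixes a point of the completion, it fixes the
projection of that point to $c$. This is impossible, because points of
$\Teich(S)$ have finite stabilizers.
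\end{proof}

\head{Recurrence.}
Let $M$ be admissible. We give $SM$ the Sasaki metric and the Liouville
measure $\mu$, and write $\varphi_t$ for the partially defined geodesic
flow. A geodesic that ceases to exist by time $T$ leaves every compact
set, so $\int|d\chi_j|\,dt\ge1$ along it for all large $j$. By Fatou's
lemma and the invariance of $\mu$, the initial vectors of such geodesics
have measure at most
$$\liminf_{j\to\infty}\ T\int_{SM}|d\chi_j|\,d\mu=0.$$
So the vectors whose orbits exist for all time form a $G_\delta$ set of
full measure. On this set the theorems of Poincar\'e and Birkhoff
apply. In particular, vectors that are recurrent in both directions are
dense.

\head{Calculus on the unit tangent bundle.}
We follow \cite{PSU}. The gradient of a function $u$ on $SM$ at $v$
consists of $Xu$ and of horizontal and vertical parts
$\gh u,\gv u\in v^\perp$. The formal adjoints of $X$, $\gh$ and $\gv$ are
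$-X$, $-\divh$ and $-\divv$. One has
\begin{equation}\label{comm}
[X,\gv]=-\gh,\qquad \divh\gv-\divv\gh=(n-1)X.
\end{equation}
The vertical Laplacian $\Delta=-\divv\gv$ has eigenvalue
$\lambda_k=k(k+n-2)$ on fiberwise spherical harmonics of degree $k$, and
$X$ takes degree $k$ to degrees $k\pm1$. From (\ref{comm}) and the
adjoint relation $[X,\divv]=-\divh$ we get
\begin{equation}\label{lap}
2\divh\gv=[X,\Delta]+(n-1)X.
\end{equation}

We identify a symmetric $m$-tensor $f$ with the function
$f(v,\ldots,v)$ on $SM$. These functions are exactly the sums of
harmonics of degrees $m,m-2,\ldots$, and $D$ corresponds to $X$. The
operator $D$ has injective symbol, so $p$ is smooth whenever $Dp$ is.
Norms $\|\cdot\|$ and pairings $(\cdot,\cdot)$ are those of $L^2(\mu)$.
Along a geodesic $c$ we write $RJ=R(J,\dot c)\dot c$, so that the Jacobi
equation is $J''=-RJ$.

\head{Killing tensors.}
Solutions of $Dp=0$ correspond to parallel sections of a connection,
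built from the metric, on a bundle of finite rank \cite{GoL}. For a
real-analytic connection on a simply connected manifold, a parallel
section over a connected open set extends uniquely to the whole
manifold, as in \cite{Nom}. Killing tensors of $g_\WP$ on $\Teich(S)$
therefore have this extension property.

\section{Vanishing periods imply a Lipschitz potential}\label{potential}

In this section $M$ is admissible, and we prove Theorem~\ref{livsic}.
Functions on $SM$ are lifted to $S\widetilde M$ without comment. The
constant $C$ may change from line to line.

\subsection{Integrals along long segments}

The following estimate is independent of the length of the geodesic,
and of its behavior outside a given compact set.

\begin{lemma}\label{jacobi}
For each compact $K\subset M$ there is a $C$ with the following
property. If $c\colon[0,T]\to M$ is a unit speed geodesic with $T\ge1$
and $J$ is a normal Jacobi field along $c$, then
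$$\int_{c^{-1}(K)}\big(|J|+|J'|\big)\,dt\le C\big(|J(0)|+|J(T)|\big).$$
If $c(0)\in K$, then $|J'(0)|$ satisfies the same bound.
\end{lemma}

\begin{proof}
Choose $0<a\le1/2$ so that the closed $a$-neighborhood $K'$ of $K$ is
compact. On $K'$ the curvature is bounded, and is at most $-\kappa^2$ for
some $\kappa>0$. The function $y=|J|$ is convex, and
$y''\ge\kappa^2y\,\mathbf 1_{c^{-1}(K')}$ as measures. With
$\sigma(t)=\min(t,T-t,a)$ we have
$$\int\sigma y''=y(0)-y(a)+y(T)-y(T-a)\le y(0)+y(T).$$
This bounds the integral of $y$ over $c^{-1}(K')\cap[a,T-a]$. On the two
end intervals, $y\le y(0)+y(T)$ by convexity. Hence
\begin{equation}\label{jint}
\int_{c^{-1}(K')}|J|\,dt\le C\big(|J(0)|+|J(T)|\big).
\end{equation}

Suppose $c(t)\in K$, and let $I_t\subset[0,T]$ be an interval of length
$a$ containing $t$. Then $c(I_t)\subset K'$, and the Jacobi equation
gives
$$|J'(t)|\le C\int_{I_t}\big(|J|+|J''|\big)\le C\int_{I_t}|J|.$$
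Integrating over $t\in c^{-1}(K)$, or taking $t=0$, and applying
(\ref{jint}) completes the proof.
\end{proof}

For distinct $x,y\in\widetilde M$ let $e(x,y)$ be the initial unit vector
of $[x,y]$. For $f\in C^\infty_c(SM)$ let $F_f(x,y)$ be the integral of
$f$ along $[x,y]$.

\begin{corollary}\label{lip}
On the set $\{d(x,y)\ge1\}$ the derivative of $F_f$ is bounded. The
derivative of $e$ is bounded on the part of this set where $x$ lies over
a given compact subset of $M$.
\end{corollary}

\begin{proof}
Move $x$ and $y$ with velocities $w_0$ and $w_1$. Let $J$ be the normal
part of the resulting Jacobi field along $[x,y]$. Its endpoint values
have norms at most $|w_0|$ and $|w_1|$. The derivative of $F_f$ is
$$\int\big(\langle\gh f,J\rangle+\langle\gv f,J'\rangle\big)\,dt$$
plus endpoint terms of size at most $(|w_0|+|w_1|)\sup|f|$. The
derivative of $e$ has horizontal part $w_0$ and vertical part $J'(0)$.
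Now apply Lemma~\ref{jacobi}.
\end{proof}

\subsection{Closing and transitivity}

A small corner over a compact set can be removed by a small motion,
however long its two sides are.

\begin{lemma}\label{straight}{\sc (Straightening)}
For each compact $K\subset M$ there are $\epsilon_0>0$ and $C$ as
follows. Let $v$ be a unit vector at a point $x\in\widetilde M$ over $K$.
Let $y_\pm$ satisfy $d(x,y_\pm)\ge2$, and suppose $e(x,y_\pm)$ is within
$\epsilon\le\epsilon_0$ of $\pm v$.
\begin{enumerate}
\item The segment $[y_-,y_+]$ passes within $C\epsilon$ of $x$.
\item If $y_\pm=\gamma^{\pm1}x$ for a deck transformation $\gamma$, then
$\gamma$ translates a geodesic line in $\widetilde M$ that passes within
$C\epsilon$ of $x$.
\end{enumerate}
\end{lemma}

The proof is given in \S\ref{proofstraight}. We first draw the
consequences.

\begin{proposition}\label{closing}{\sc (Closing)}
Let $K\subset M$ be compact and $f\in C_c^\infty(SM)$. There are
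$\epsilon_1>0$ and $C$ such that if $v\in SM$ lies over $K$, $T\ge3$, and
$\dist(v,\varphi_Tv)\le\epsilon\le\epsilon_1$, then some closed geodesic
$c$ satisfies
$$|\operatorname{length}(c)-T|\le C\epsilon,\qquad
\Big|\int_cf-\int_0^Tf(\varphi_tv)\,dt\Big|\le C\epsilon.$$
\end{proposition}

\begin{proof}
Lift the segment to $[x,y]\subset\widetilde M$, and keep the name $v$ for
its initial vector. There is a deck transformation $\gamma$ with
$\gamma v$ within $\epsilon$ of $-e(y,x)$. In particular
$d(\gamma x,y)\le\epsilon$. By Corollary~\ref{lip}, $e(x,\gamma x)$ is
within $C\epsilon$ of $v$, and $e(\gamma x,x)$ is within $C\epsilon$ of
$e(y,x)$. The second statement shows that $e(x,\gamma^{-1}x)$ is within
$C\epsilon$ of $-v$.

By Lemma~\ref{straight}(2), $\gamma$ has an axis through a point $z$ with
$d(z,x)\le C\epsilon$, and so $d(\gamma z,y)\le C\epsilon$. Let $c$ be
the projection of $[z,\gamma z]$. The first estimate is the triangle
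inequality. The second is Corollary~\ref{lip}, applied to
$F_f(z,\gamma z)-F_f(x,y)$.
\end{proof}

For the Weil-Petersson metric on moduli space, the next statement is
due to Brock, Masur and Minsky \cite{BMM}. We need it for perturbed
metrics as well.

\begin{proposition}\label{dense}
Some orbit of the geodesic flow exists for all time and is dense in
$SM$.
\end{proposition}

\begin{proof}
Let $O\subset SM$ be open, nonempty and flow-invariant. We claim that
$\overline O$ is open. Let $v_*\in\overline O$, and let $w$ be any forward
recurrent vector sufficiently close to $v_*$. Choose a backward
recurrent $v\in O$ close to $v_*$. Lift $v$ and $w$ to nearby vectors in
$S\widetilde M$, with geodesics $c_v$ and $c_w$.

For $T\ge3$ put $y_-=c_v(-T)$ and $y_+=c_w(T)$. By Corollary~\ref{lip},
$e(c_v(0),y_+)$ is close to $v$, uniformly in $T$. So
Lemma~\ref{straight}(1) gives a point $z\in[y_-,y_+]$ within distance $1$
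of both $c_v(0)$ and $c_w(0)$.

Take $f\in C_c^\infty(O)$ with $f\ge0$ and $f(v)>0$. By
Corollary~\ref{lip} and the recurrence of $v$,
$$F_f(y_-,z)=\int_{-T}^0f(\varphi_tv)\,dt+O(1)\longrightarrow\infty.$$
For large $T$, the orbit tangent to $[y_-,y_+]$ therefore meets $O$, and
so lies in $O$. The same argument, applied to $F_f(z,y_+)$ with $f$
supported near $w$, shows that for large $T$ this orbit enters any given
neighborhood of $w$. Thus $w\in\overline O$. Such vectors $w$ are dense
near $v_*$, and the claim follows.

Since $SM$ is connected, $O$ is dense. Apply this to the flow
saturations of the sets in a countable basis. By Baire's theorem, their
intersection meets the dense $G_\delta$ set of vectors whose orbits exist
for all time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{livsic}]
Let $v_0$ have a dense orbit defined for all time, and set
$$u(\varphi_tv_0)=\int_0^tf(\varphi_sv_0)\,ds.$$
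Let $v=\varphi_sv_0$ and $w=\varphi_tv_0$ be distinct, sufficiently close,
and lie over a fixed compact set. If $|t-s|\ge3$, then
Proposition~\ref{closing} and the hypothesis on $f$ give
\begin{equation}\label{ulip}
|u(v)-u(w)|\le C\dist(v,w).
\end{equation}
A compact orbit segment is nowhere dense. So in general there is a time
$r$, at least $3$ from both $s$ and $t$, with $\varphi_rv_0$ within
$\dist(v,w)$ of $v$. Comparing $v$ and $w$ with this vector gives
(\ref{ulip}) for all $s$ and $t$.

Hence $u$ extends to a locally Lipschitz function on $SM$. By continuity,
\begin{equation}\label{cobound}
u(\varphi_tv)-u(v)=\int_0^tf(\varphi_sv)\,ds
\end{equation}
whenever $\varphi_tv$ is defined. Finally, let $B\subset SM$ be a compact
set with nonempty interior that contains the support of $f$. The dense
orbit meets $B$, and $u$ is constant on each of its excursions from $B$.
So $|u|\le\max_B|u|$.
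\end{proof}

\subsection{Proof of Lemma~\ref{straight}}\label{proofstraight}

We treat the two cases together. For $z$ near $x$, put
\begin{align*}
L(z)&=d(z,y_-)+d(z,y_+),& A_\pm(z)&=e(z,y_\pm)&&\text{in case (1),}\\
L(z)&=d(z,\gamma z),& A_\pm(z)&=e(z,\gamma^{\pm1}z)&&\text{in case (2).}
\end{align*}
All constants below depend only on $K$. On a ball of fixed small radius
about $x$, the function $L$ is smooth with gradient $-(A_++A_-)$. On this
ball the fields $A_\pm$ are $C$-Lipschitz, by Corollary~\ref{lip}.

There are $a,\kappa>0$ such that the curvature is at most $-\kappa^2$ on
the initial segment of length $a$ of any geodesic issuing from this ball.
The second variation formula gives
\begin{equation}\label{hess}
\operatorname{Hess}L(w,w)\ge\int_0^a\big(|J'|^2+\kappa^2|J|^2\big)\,dt
\ge b\,|w^\perp|^2,
\end{equation}
where $b=\kappa\tanh(\kappa a)$. Here $w^\perp$ is the component of $w$
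orthogonal to $A_+(z)$, and $J$ is the normal part of the variation field
along the segment with initial vector $A_+(z)$, so $J(0)=w^\perp$. The
terms that we have dropped are nonnegative, since the curvature is
negative.

Let $\Sigma$ be the image under $\exp_x$ of the closed disk of radius
$\rho$ in $v^\perp$. Choose $\rho$ and $\epsilon_0$ so small that on
$\Sigma$ both $A_+$ and $-A_-$ make an angle at most $\pi/4$ with the unit
normal field extending $v$. Along each radial geodesic of $\Sigma$ we
have $|L'(0)|\le C\epsilon$, and $L''\ge b/2$ by (\ref{hess}). Thus the
minimum of $L$ on $\Sigma$ is attained at a point $z$ with
$d(x,z)\le C\epsilon$. After decreasing $\epsilon_0$, this point is
interior to $\Sigma$.

At $z$ the vector $A_++A_-$ is normal to $\Sigma$. It is also orthogonal
to $A_+-A_-$, which has a nonzero normal component. Therefore
$A_++A_-=0$. In case (1) this says that $z\in[y_-,y_+]$. In case (2) it
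says that the segments $\gamma^k[z,\gamma z]$, $k\in\mathbb Z$, fit
together into a geodesic line. \qed

\section{A Lipschitz potential implies a tensor potential}\label{tensor}

We prove Theorem~\ref{xray} first for a general admissible manifold,
without the assertion about the support of $p$.

\begin{theorem}\label{general}
Let $M$ be admissible, and let $f$ be a smooth compactly supported
symmetric $m$-tensor whose periods all vanish. If $m=0$ then $f=0$. If
$m\ge1$ then $f=Dp$ for a smooth bounded symmetric $(m-1)$-tensor $p$.
\end{theorem}

\subsection{The energy inequality}

For smooth functions on a closed manifold, the following inequality is
a consequence of the Pestov identity. Here no growth condition is
placed on $u$ or its derivatives.

\begin{proposition}\label{energy}
Let $u$ be locally Lipschitz on $SM$, and suppose $f=Xu$ lies in
$C_c^\infty(SM)$. Then $\gh u\in L^2$, and
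\begin{equation}\label{pestov}
\|\gh u\|^2+(n-1)\|f\|^2\le2(\gv f,\gh u).
\end{equation}
\end{proposition}

\begin{proof}
The function $u$ is differentiable almost everywhere. It satisfies
(\ref{cobound}), whose right side is smooth, so its points of
differentiability form a flow-invariant set. Along an orbit in this set
write $H=\gh u$ and $V=\gv u$. Differentiating (\ref{cobound}) in $v$, we
find that for each normal Jacobi field $J$,
$$\Big[\langle H,J\rangle+\langle V,J'\rangle\Big]_0^t
=\int_0^t\big(\langle\gh f,J\rangle+\langle\gv f,J'\rangle\big)\,ds.$$
The pair $(J,J')$ can be prescribed freely at any one time. Hence $H$ and
$V$ are smooth along the orbit, and since $J''=-RJ$ they satisfy
$$H'=\gh f+RV,\qquad V'=\gv f-H.$$
The function $Q=\langle H,V\rangle$ thus has derivative
$Q'=\alpha-\beta$, where
$$\alpha=\langle\gh f,V\rangle+\langle\gv f,H\rangle,\qquad
\beta=|H|^2-\langle RV,V\rangle\ge|H|^2.$$

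The function $\alpha$ is bounded with compact support, and $\beta$ is
nonnegative. By Birkhoff's theorem their forward time averages converge
almost everywhere to functions $\bar\alpha$ and $\bar\beta$ with the same
integrals as $\alpha$ and $\beta$. A priori $\bar\beta$ may be infinite.
Almost every orbit returns at times $t_j\to\infty$ to some compact set,
and $Q$ is bounded on compact sets. Therefore
$$\bar\alpha(v)-\bar\beta(v)
=\lim_{j\to\infty}\frac{Q(\varphi_{t_j}v)-Q(v)}{t_j}=0$$
for almost every $v$. Integrating, we obtain
\begin{equation}\label{half}
\|\gh u\|^2\le\int\beta\,d\mu=\int\alpha\,d\mu
=(\gh f,\gv u)+(\gv f,\gh u).
\end{equation}

Since $f$ is smooth with compact support, we may integrate by parts and
use (\ref{comm}):
\begin{align*}
(\gh f,\gv u)&=-(\divv\gh f,u)\\
&=-(\divh\gv f,u)+(n-1)(Xf,u)\\
&=(\gv f,\gh u)-(n-1)\|f\|^2.
\end{align*}
Substitution in (\ref{half}) gives (\ref{pestov}).
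\end{proof}

\subsection{Proof of Theorem~\ref{general}}

By Theorem~\ref{livsic}, $f=Xu$ with $u$ bounded and locally Lipschitz.
If $m=0$ then $\gv f=0$, and (\ref{pestov}) gives $f=0$.

Suppose $m\ge1$. The map $v\mapsto-v$ reverses $X$, so we may replace $u$
by $\frac12\big(u(v)+(-1)^{m-1}u(-v)\big)$. Then $u$ contains only
harmonics whose degree has the parity of $m-1$. Let $p$ be the sum of
its components of degree at most $m-1$. This is a bounded, locally
Lipschitz symmetric $(m-1)$-tensor.

Parallel transport is an isometry between fibers of $SM$. Hence the
projection $u\mapsto p$ commutes with differentiation along the
horizontal lift of a tangent vector of $M$. Both $Xu$ and $\gh u$ lie in
$L^2$, so $\nabla p\in L^2$. Since $p$ is bounded, (A2) gives
$\nabla(\chi_jp)\to\nabla p$ in $L^2$. After mollifying, we obtain smooth
compactly supported symmetric tensors $p_j$ with $\nabla p_j\to\nabla p$
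in $L^2$.

Put $\tilde u=u-p$ and $\tilde f=X\tilde u=f-Dp$. We apply
Proposition~\ref{energy} to $u-p_j$ and let $j\to\infty$. The operator
$\gv$ is $L^2$-bounded on $m$-tensors, so each term converges, and
\begin{equation}\label{limit}
\|\gh\tilde u\|^2+(n-1)\|\tilde f\|^2\le2(\gv\tilde f,\gh\tilde u).
\end{equation}

The function $\tilde u$ contains only degrees $m+1$ and higher, so
$\tilde f=X\tilde u$ contains only degrees $m$ and higher. As $\tilde f$
is an $m$-tensor, it has pure degree $m$. Let $\psi\in C_c^\infty(SM)$
have pure degree $m$. By (\ref{lap}),
$$2\divh\gv\psi=(\lambda_m-\Delta+n-1)X\psi.$$
Only the component of degree $m+1$ pairs nontrivially with $\tilde u$,
and $\lambda_m-\lambda_{m+1}+n-1=-2m$. Thus
$$(\gv\psi,\gh\tilde u)=-(\divh\gv\psi,\tilde u)
=m(X\psi,\tilde u)=-m(\psi,\tilde f).$$
The two ends of this equation are $L^2$-continuous in $\psi$, so we may
take $\psi=\tilde f$. Then (\ref{limit}) becomes
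$$\|\gh\tilde u\|^2+(n-1+2m)\|\tilde f\|^2\le0.$$
Hence $f=Dp$, and $p$ is smooth because $f$ is. \qed

\subsection{The potential on the thin part}

\begin{proof}[Proof of Theorem~\ref{xray}]
By Proposition~\ref{adm}, Theorem~\ref{general} applies to
$(\Teich(S),g)/\Gamma$. This settles the case $m=0$. For $m\ge1$ it gives
a smooth $\Gamma$-invariant tensor $p$ with $Dp=f$.

On the connected set $E_\delta$, the tensor $p$ is a Killing tensor of
$g_\WP$. It extends uniquely from there to a Killing tensor $P$ of
$g_\WP$ on $\Teich(S)$, and $P$ is $\Gamma$-invariant by uniqueness. So
$P(v,\ldots,v)$ is a continuous first integral of the Weil-Petersson
flow on $\Teich(S)/\Gamma$. By Proposition~\ref{dense} it is a constant
$b$.

If $m-1$ is odd, then $b=0$ by parity. If $m-1$ is even, subtract from
$p$ the $g$-parallel tensor that equals $b$ on $g$-unit vectors. In
either case $Dp=f$ and $p$ vanishes on $E_\delta$. Averaging over
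$\Mod(S)/\Gamma$ makes $p$ invariant.
\end{proof}

\section{Rigidity of the length spectrum}\label{rigid}We now apply these results to lengths of closed geodesics.

\begin{proof}[Proof of Theorem~\ref{deform}]
The bi-Lipschitz constant between $g_s$ and $g_t$ tends to $1$ as
$t\to s$. So for each pseudo-Anosov $\gamma$, the function
$t\mapsto\ell_{g_t}(\gamma)$ is continuous. Its values lie in a fixed
countable set, and hence it is constant.

The metrics vary only on a set that is compact modulo $\Mod(S)$, so
negativity of the curvature of $g_t$ is an open condition on $t$. Let
$I_0\subset I$ be the maximal interval containing $0$ on which it holds.

Fix $s\in I_0$, and let $c$ be a closed $g_s$-geodesic in moduli space,
associated to a mapping class $\gamma$. By Proposition~\ref{adm},
$\gamma$ is pseudo-Anosov, and for every $t$ we have
$$\operatorname{length}_{g_t}(c)\ge\ell_{g_t}(\gamma)
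=\ell_{g_s}(\gamma)=\operatorname{length}_{g_s}(c).$$
The left side therefore has derivative zero at $t=s$. That is, $\dot g_s$
has period zero on $c$. Theorem~\ref{xray} provides an invariant $1$-form
$p_s$, vanishing on $E_\delta$, with $D_{g_s}p_s=\dot g_s$.

We check that $p_s$ is smooth in $s$. By the Ricci identity, the equation
$Dp=\dot g$ expresses $\nabla\nabla p$ linearly in terms of
$\nabla\dot g$ and the curvature tensor applied to $p$. Along any path,
the pair $(p_s,\nabla p_s)$ thus solves an inhomogeneous linear ordinary
differential equation that depends smoothly on $s$ and on the path. For
paths starting in $E_\delta$ the initial value is zero. So $p_s(x)$ is
smooth in $(s,x)$.

Let $Z_s$ be the vector field $g_s$-dual to $-p_s/2$, so that
$\mathcal L_{Z_s}g_s=-\dot g_s$. It is invariant and vanishes on
$E_\delta$. Its time-dependent flow $\Phi_s$ therefore exists throughout
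$I_0$, is equivariant, and fixes $E_\delta$ pointwise. Moreover
$$\frac d{ds}\Phi_s^*g_s
=\Phi_s^*\big(\dot g_s+\mathcal L_{Z_s}g_s\big)=0,$$
so $\Phi_s^*g_s=g_\WP$.

It remains to show $I_0=I$. The curvature of $g_\WP$ on the complement of
$E_\delta$ is at most some $-\kappa^2<0$. Each $\Phi_s$ preserves this
complement, so $g_s$ satisfies the same bound there for all $s\in I_0$.
The bound would persist at an endpoint of $I_0$ lying in $I$. That
endpoint would then belong to the open interval $I_0$, which is absurd.
\end{proof}

For Theorem~\ref{global} we need to pass from closed orbits to the
Liouville measure.

\begin{lemma}\label{average}
Let $M$ be admissible, and let $h$ be a bounded continuous function on
$SM$ with nonnegative integral over each closed orbit. Then
$\int h\,d\mu\ge0$.
\end{lemma}

\begin{proof}
Since $\mu$ is finite, there are functions $b+f\ge h$, with $b$ constant
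and $f\in C_c^\infty(SM)$, whose integrals are arbitrarily close to that
of $h$. So we may assume $h=b+f$. For almost every $v$ there are times
$T_j\to\infty$ with $\varphi_{T_j}v\to v$. By Proposition~\ref{closing},
the integrals $\int_0^{T_j}h(\varphi_tv)\,dt$ are bounded below. The
Birkhoff average of $h$ is thus nonnegative almost everywhere, and its
integral is $\int h\,d\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
Give $M=\Teich(S)/\Gamma$ the Weil-Petersson metric, and normalize $\mu$
to have mass one. In both cases $h(v)=|v|_g-1$ is bounded on $SM$. By
Proposition~\ref{adm}, its integral over a closed orbit associated to
$\gamma$ is at least $\ell_g(\gamma)-\ell_\WP(\gamma)\ge0$. So
Lemma~\ref{average} gives
\begin{equation}\label{katok}
\int_{SM}|v|_g\,d\mu\ge1.
\end{equation}

In case (1), write $\omega=\omega_\WP$. By (A2),
$$\int_M\chi_j\,d\eta\wedge\omega^{\xi-1}
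=-\int_Md\chi_j\wedge\eta\wedge\omega^{\xi-1}\longrightarrow0.$$
Hence $\int_M d\eta\wedge\omega^{\xi-1}=0$. The mean of $|v|_g^2$ over a
fiber of $SM$ is the normalized trace of $g$, so
$$\int_{SM}|v|_g^2\,d\mu
=\frac{\int_M(\omega+d\eta)\wedge\omega^{\xi-1}}{\int_M\omega^\xi}=1.$$
With (\ref{katok}) this gives $\int(|v|_g-1)^2\,d\mu\le0$, and so
$g=g_\WP$.

In case (2), write $g=\rho^2g_\WP$ and $n=2\xi$, and integrate against
the normalized Weil-Petersson volume. Then (\ref{katok}) says
$\int\rho\ge1$. The metric $g$ is also admissible, so we may exchange the
two metrics to obtain
$$\int\rho^n\le\int\rho^{n-1}\le\Big(\int\rho^n\Big)^{(n-1)/n}.$$
Thus $\int\rho^n\le1\le(\int\rho)^n$. This is the case of equality in
Jensen's inequality, and it forces $\rho=1$.

Finally, suppose $S$ is closed of genus $k\ge2$. By Harer's theorem
\cite{Har}, $\Gamma$ has cohomological dimension $4k-5$, which is less
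than $6k-8$. Poincar\'e duality gives
$H^2_c(M;\mathbb R)\cong H_{6k-8}(M;\mathbb R)=0$. The K\"ahler form of a
K\"ahler compact perturbation therefore differs from $\omega_\WP$ by
$d\eta$ with $\eta$ compactly supported in $M$. Averaging over
$\Mod(S)/\Gamma$ makes $\eta$ invariant.
\end{proof}

\end{document}
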